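\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Error Resilience in Distributed Storage\\ via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Silberstein, Rawat and Vishwanath: a Gabidulin code concatenated with an optimal repair MDS array code protects a distributed storage system against static adversarial errors, and stores the largest possible file. The proof consists of one congruence and one count. It uses no error propagation matrices, no case analysis and no result on rank-metric codes. Beyond linearity, it needs only that a nonconstant polynomial of degree $D$ takes each value at most $D$ times. The same count verifies a polynomial time decoder. Finally, the paper applies the argument to the locally repairable codes of the same authors.
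\end{abstract}

\section{Introduction}
\label{sec:introduction}

A distributed storage system (DSS) spreads a file over $n$ nodes, $\alpha$ symbols to a node, so that any $k$ nodes suffice to read it. A failed node is rebuilt from data supplied by surviving nodes. In~\cite{dimakis}, Dimakis et al.\ determine how little data such a repair can use. Repairs also spread errors. A node rebuilt with the help of a corrupted node may itself be corrupted, and eventually every node may hold wrong data.

In~\cite{pawar}, Pawar et al.\ bound the size of a file that can be protected against an omniscient adversary who controls $t$ nodes. At the minimum storage point their bound is $\alpha(k-2t)$ symbols. Rashmi et al.~\cite{RSRK12} and Ye and Barg~\cite{YeBa17} construct codes that remove errors during a repair by contacting additional nodes. In~\cite{SRV12}, Silberstein et al.\ leave the repair process as it is and precode the file with a Gabidulin code~\cite{Del78,Gab85}. Their main theorem states that this scheme corrects \emph{static errors}, in which each attacked node is overwritten once, with parameters that meet the bound of~\cite{pawar}.

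The proof in~\cite{SRV12}, and the one in the journal version~\cite{SRV15}, has three parts:
\begin{enumerate}
\item \emph{Propagation:} the effect of each attacked node on every node is described by an $\alpha\times\alpha$ matrix.
\item \emph{Collection:} these matrices are assembled into a block matrix, which bounds the rank of the error. Systematic and other sets of $k$ nodes are treated separately, in~\cite{SRV15} through a lemma that produces a second Gabidulin code.
\item \emph{Correction:} the minimum distance and the correction capability of Gabidulin codes are quoted from the theory of the rank metric.
\end{enumerate}
The shortest earlier route known to us regards the sequence of repairs as a linear network and applies the results of Silva et al.~\cite{SKK08}, \cite[Sec.~IV-A]{SK09}. This avoids the cases, but it still goes through a transfer matrix, the triangle inequality for the rank distance, and Gabidulin's distance theorem.

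In this paper we argue directly. Modulo the span of the injected errors, the system behaves as if it had never been attacked. If two files could be confused, their difference would therefore be a polynomial of small degree that maps a large set into a small one, and the pigeonhole principle forbids this. The complete proof takes two paragraphs and quotes no coding theorem.

The results are those of~\cite{SRV12}, and both steps have classical origins. The span of the errors is the error space of K\"otter and Kschischang~\cite{KK08}, and our congruence is a coordinate-free form of the channel equation in~\cite{SKK08}. The count rests on the same root bound as the distance theorem of~\cite{Gab85}. What we contribute is the shorter derivation: when the root bound is applied to all values of the polynomial, rather than to the value zero alone, the two steps join without any matrix or metric between them.

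Section~\ref{sec:preliminaries} fixes the model and the two component codes. Section~\ref{sec:static} proves the main theorem, and then its optimality and the efficiency of decoding. Section~\ref{sec:locality} treats locally repairable codes, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{System Model}
\label{subsec:model}

Symbols are elements of $\F_Q$, where $Q=q^N$. Spans, subspaces and linear independence refer to $\F_Q$ as a vector space over $\F_q$. Each of the $n$ nodes stores $\alpha$ symbols. A failed node is replaced by a newcomer, which receives $\beta$ symbols from each of $d\geq k$ helper nodes. A data collector downloads the contents of $k$ nodes.

The adversary knows the file and the scheme. In an attack with $t$ \emph{static errors} it selects at most $t$ nodes, which may include newcomers, and overwrites the content of each of them once, at a time of its choice. An overwritten node goes on following the protocol with its new content. Any number of repairs may take place before, between and after the overwrites. The collector is told neither the attacked nodes nor the sequence of repairs.

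\subsection{Gabidulin Codes}
\label{subsec:gabidulin}

A polynomial over $\F_Q$ of the form $\sum_i a_ix^{q^i}$ is called \emph{linearized}. It defines an $\F_q$-linear map on $\F_Q$, because $(a+b)^q=a^q+b^q$ and $\lambda^q=\lambda$ for $\lambda\in\F_q$. It has no constant term, so it is either zero or nonconstant.

Let $1\leq K\leq m\leq N$, and fix linearly independent $g_1,\ldots,g_m\in\F_Q$. Their span $G$ has $q^m$ elements. We identify a file $(u_0,\ldots,u_{K-1})\in\F_Q^K$ with the polynomial
$$
f(x)=u_0x+u_1x^q+\cdots+u_{K-1}x^{q^{K-1}}.
$$
Its Gabidulin codeword is $\mathbf{c}=[f(g_1),\ldots,f(g_m)]$. As in~\cite{SRV12}, we put $\delta=m-K+1$. This number is the minimum rank distance of the code, but we use it only as an abbreviation.

\subsection{MDS Array Codes}
\label{subsec:array}

Let $m=\alpha k$. An $(n,k)$ \emph{maximum distance separable} (MDS) array code over $\F_q$ is given by an $m\times\alpha n$ generator matrix over $\F_q$, with $\alpha$ columns assigned to each node, such that the columns of any $k$ nodes form an invertible matrix. In a repair, the helpers send $\F_q$-linear combinations of their symbols, and the newcomer stores $\F_q$-linear combinations of what it receives. The coefficients do not depend on the stored data, and in the absence of errors the lost content is restored exactly. The same coefficients work for symbols from $\F_Q$. The code has \emph{optimal repair} if $\beta=\alpha/(d-k+1)$~\cite{dimakis}.

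\section{Resilience in the Static Error Model}
\label{sec:static}

\subsection{The Construction and the Main Theorem}
\label{subsec:main}

The scheme of~\cite{SRV12} encodes the file $f$ into $\mathbf{c}$ and stores $\mathbf{c}$ with an optimal repair MDS array code over $\F_q$. The collector multiplies its download by the inverse of the matrix that belongs to its $k$ nodes. We denote the result by $\mathbf{z}=[z_1,\ldots,z_m]$. If there is no adversary, then $z_j=f(g_j)$ for all $j$.

\begin{theorem}[{\cite[Theorem~1]{SRV12}}]
\label{thm:main}
If $2t\alpha+1\leq\delta$, then under any attack with $t$ static errors the file can be recovered from any $k$ nodes.
\end{theorem}

\begin{IEEEproof}
The \emph{correct value} of a symbol is the value it would have with the same file and the same repairs, but no adversary. The adversary writes at most $t\alpha$ symbols. Let $E$ be the span of their differences from their correct values, so that $|E|\leq q^{t\alpha}$. Then every symbol is correct modulo $E$. Indeed, this holds for the entries of $\mathbf{c}$ and for the symbols written by the adversary, and every other symbol is a prescribed $\F_q$-linear combination of earlier ones. In particular,
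\begin{equation}
\label{eq:congruence}
z_j\equiv f(g_j)\pmod{E},\qquad 1\leq j\leq m.
\end{equation}

Suppose that a file $f'\neq f$, with its own repairs, attack and space $E'$, leads to the same $\mathbf{z}$. By~(\ref{eq:congruence}), the polynomial $h=f-f'$ maps every $g_j$ into $E+E'$, and by linearity it maps all of $G$ into $E+E'$. But $h$ is nonconstant of degree at most $q^{K-1}$, so it takes each value at most $q^{K-1}$ times. Hence
\begin{equation}
\label{eq:count}
q^m=|G|\leq q^{K-1}\,|E+E'|\leq q^{K-1+2t\alpha}.
\end{equation}
This says $\delta\leq 2t\alpha$, a contradiction. Thus $\mathbf{z}$ determines $f$.
\end{IEEEproof}

\begin{example}
Take the $(5,3)$ Zigzag code used in~\cite{SRV12}, with $\alpha=4$ and $m=12$, and let $K=4$ and $t=1$. If the adversary adds $[e_1,e_2,e_3,e_4]$ to a node, then every later error is in the span of $e_1,\ldots,e_4$, whichever nodes are repaired. Two confusable files would give a nonconstant polynomial of degree at most $q^3$ with at most $q^8$ values on $q^{12}$ points. Those values account for at most $q^{11}$ points.
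\end{example}

\begin{remark}
The Gabidulin code may be replaced by any outer code of minimum rank distance $\delta$, that is, any code in which the entries of the difference of two distinct codewords span a space of dimension at least $\delta$. The count is then unnecessary: by the congruence, the entries of $\mathbf{c}-\mathbf{c}'$ lie in $E+E'$, whose dimension is at most $2t\alpha<\delta$.
\end{remark}

\begin{remark}
\label{rem:inner}
The inner code may be replaced by any scheme whose encoding and repairs are $\F_q$-linear. Suppose that the collector obtains $\rho$ symbols with correct values $f(a_1),\ldots,f(a_\rho)$, where the $a_j$ are linearly independent and known to it. The proof applies word for word with $a_1,\ldots,a_\rho$ in place of $g_1,\ldots,g_m$. The left side of~(\ref{eq:count}) becomes $q^\rho$, so the file is determined whenever $\rho\geq K+2t\alpha$.
\end{remark}

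\subsection{Code Parameters}
\label{subsec:parameters}

Let $2t<k$. Since $\delta=\alpha k-K+1$, the hypothesis of Theorem~\ref{thm:main} is equivalent to $K\leq\alpha(k-2t)$. The scheme therefore stores $\alpha(k-2t)$ symbols. This is the value of the upper bound of~\cite{pawar},
$$
\sum_{i=2t+1}^{k}\min\{(d-i+1)\beta,\alpha\},
$$
since for $\beta=\alpha/(d-k+1)$ every term equals $\alpha$. That bound concerns a stronger adversary, and~\cite{SRV12} transfers it to static errors by examining the information flow graph in its proof. At the minimum storage point, Singleton's argument~\cite{Sin64} is enough.

\begin{theorem}
\label{thm:converse}
Let $2t<k$. A scheme, linear or not, that stores $\alpha$ symbols per node and allows recovery from any $k$ nodes under $t$ static errors admits at most $Q^{\alpha(k-2t)}$ files.
\end{theorem}

\begin{IEEEproof}
Otherwise the encodings of two files agree on nodes $2t+1,\ldots,k$. In the first encoding, overwrite nodes $1,\ldots,t$ with their contents in the second. In the second encoding, overwrite nodes $t+1,\ldots,2t$ with their contents in the first. Nodes $1,\ldots,k$ now hold the same data in both systems.
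\end{IEEEproof}

\subsection{Efficient Decoding}
\label{subsec:decoding}

For efficiency,~\cite{SRV12} refers to known decoders. To leave nothing to a citation, we verify one of them: Loidreau's Welch--Berlekamp decoder~\cite{Loi06}, in the interpolation form of~\cite{KK08}. Its correctness is often shown by composing with an auxiliary annihilating polynomial (see, e.g.,~\cite{ALR13}). The count in~(\ref{eq:count}) does the same job.

\begin{theorem}
\label{thm:decoder}
Under the hypothesis of Theorem~\ref{thm:main}, the file can be computed from $\mathbf{z}$ in time polynomial in $N$ and $\log q$.
\end{theorem}

\begin{IEEEproof}
Put $\tau=t\alpha$, so that $K+2\tau\leq m$. The collector finds
$$
V(x)=\sum_{i=0}^{\tau}v_ix^{q^i},\qquad W(x)=\sum_{i=0}^{m-\tau-1}w_ix^{q^i},
$$
not both zero, with $V(z_j)=W(g_j)$ for all $j$. These are $m$ homogeneous linear equations over $\F_Q$ in $m+1$ unknowns, so Gaussian elimination gives a solution.

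The linearized polynomial $h(x)=W(x)-V(f(x))$ has degree at most $q^{m-\tau-1}$, and $h(g_j)=V(z_j-f(g_j))$. By~(\ref{eq:congruence}), $h$ maps $G$ into the subspace $V(E)$, which has at most $q^\tau$ elements. If $h\neq0$, the count gives $q^m\leq q^{m-\tau-1}q^{\tau}$, which is false. Hence $W(x)=V(f(x))$, and in particular $V\neq0$.

Let $s$ be the least index with $v_s\neq0$, and set $v_i=0$ for $i>\tau$. Comparing coefficients gives
$$
w_{s+i}=v_su_i^{q^s}+\sum_{\ell=1}^{i}v_{s+\ell}\,u_{i-\ell}^{q^{s+\ell}},\qquad 0\leq i<K.
$$
The map $x\mapsto x^{q^s}$ on $\F_Q$ has inverse $x\mapsto x^{q^{N-s}}$, so these equations yield $u_0,u_1,\ldots,u_{K-1}$ in turn.
\end{IEEEproof}

\section{Resilience of Locally Repairable Codes}
\label{sec:locality}

The other two theorems of~\cite{SRV12} concern a code $C^{\mathrm{loc}}$ with $\alpha=1$ and locality $r<K$. (Its dimension $K$ is denoted by $k$ there.) Assume that $r\mid m$ or $m\equiv K\pmod r$. The $m$ entries of $\mathbf{c}$ are stored on $m$ nodes, which are divided into groups of size $r$, with one group of size $m\bmod r$ if $r\nmid m$. Each group is then extended by a parity node that holds the sum of its symbols. Thus $n=m+\lceil m/r\rceil$, and a node is repaired by additions and subtractions within its extended group.

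The correct value of a node is $f(a)$, where the \emph{point} $a$ is either some $g_j$ or the sum of the $g_j$ in a group. Different groups use disjoint sets of the $g_j$. Within an extended group there is one linear relation up to scaling, and it involves all the points. The points of a set $S$ of nodes therefore span a space of dimension
\begin{equation}
\label{eq:rho}
\rho(S)=|S|-\nu(S),
\end{equation}
where $\nu(S)$ is the number of extended groups contained in $S$. Counting local relations in this way is standard~\cite{GHSY12,TPD13}. It replaces the analysis of worst case erasure patterns in~\cite{SRV12,SRKV13}.

\begin{theorem}[{\cite[Theorems~2 and~3]{SRV12}}]
\label{thm:local}
The minimum Hamming distance of $C^{\mathrm{loc}}$ is $d_{\min}=n-K+2-\lceil K/r\rceil$. If $\delta\geq2t+1$, then the file can be recovered from the stored data under $t$ static errors.
\end{theorem}

\begin{IEEEproof}
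By Remark~\ref{rem:inner}, a set $S$ determines the file under $t$ static errors if $\rho(S)\geq K+2t$. The set of all nodes has $\rho=m=K+\delta-1$, which proves the second claim.

Put $b=\lceil K/r\rceil$, and let $|S|=K+b-1$. If $\nu(S)<b$, then $\rho(S)\geq K$ by~(\ref{eq:rho}). Otherwise $S$ contains $b$ groups, and by the assumption on $m$ any $b$ groups contain at least $K$ of the $g_j$. So again $\rho(S)\geq K$. Without errors, every such $S$ thus determines the file, and $d_{\min}\geq n-K-b+2$.

Conversely, since $(b-1)r\leq K-1$, we can choose $K-1$ of the $g_j$ that include $b-1$ groups of size $r$. Vanishing at these points imposes $K-1$ linear conditions on $K$ coefficients, so some nonzero file satisfies them. Its codeword is nonzero by the previous paragraph, and it is zero on these $K-1$ nodes and on $b-1$ parity nodes. Hence $d_{\min}\leq n-K-b+2$.
\end{IEEEproof}

This distance meets the upper bound of Gopalan et al.~\cite{GHSY12} for linear codes of length $n$, dimension $K$ and locality $r$.

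\section{Conclusion}
\label{sec:conclusion}

A self-contained proof of the resilience theorem of~\cite{SRV12} was given, for the same codes and the same range of parameters. A congruence accounts for all repairs at once, and a pigeonhole count shows that no two files can be confused. The same two steps justify an efficient decoder and cover the locally repairable construction. Dynamic errors, for which the span of the injected errors can grow with every repair, were not considered.

\end{document}
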